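# Spectral stability of periodic waves in fractional KdV equations: all small waves, and waves near the soliton

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Consider
$$u_t+(-\Lambda^\alpha u+u^{p+1})_x=0,\qquad \Lambda=|\partial_x|.$$
A periodic wave of speed one solves
$$-\Lambda^\alpha\phi-\phi+\phi^{p+1}=b. \tag{1}$$
It is *stable* if the spectrum of $\partial_xL$ on $L^2(\mathbb R)$ is purely imaginary, where $L=\Lambda^\alpha+1-(p+1)\phi^p$. Otherwise it is *unstable*. All our waves are positive, so any real $p>0$ is allowed. In (1), $\Lambda^\alpha$ annihilates constants.

Let $u_{a,b}$ be the small even waves bifurcating from $\phi=1$, where $a$ is the coefficient of the first cosine. Put
$$p^*(\alpha)=\frac{2^\alpha(3+\alpha)-4-2\alpha}{2+2^\alpha(\alpha-1)}.$$

### Previous results

**Small waves.** Johnson [J], extending Haragus–Kapitula [HK], treated $\alpha>1/2$ and certain rational $p\ge1$. He proved that small waves are stable if $p<p^*(\alpha)$ and unstable if $p>p^*(\alpha)$. Later work covers general nonlinearities for $\alpha=2$ [ARS] and describes the spectrum near the origin for general dispersion [MR, KD]. These results require a nonzero Benjamin–Feir index, which excludes $p=p^*(\alpha)$.

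**Integrable cases.** Waves of arbitrary amplitude are understood for KdV [BD, BR], modified KdV [DN, BHJ] and Benjamin–Ono [SM, CGP]. The last two give the points $(\alpha,p)=(2,2)$ and $(1,1)$ of the critical curve.

**Large waves.** For $\alpha=2$, waves near an unstable solitary wave are unstable [G]. Near a stable one, modulational and co-periodic stability are known [BJ, BMR]. These concern only Floquet exponents at or near zero.

**Co-periodic stability.** For fractional dispersion see [HJ, NLP], and for the Burgers–Hilbert equation ($\alpha=-1$, $p=1$) see [CCZ].

### New results

The first theorem classifies all small waves throughout the range $\alpha\ge-1$ in which $\partial_x\Lambda^\alpha$ is nonsingular. There is no nondegeneracy assumption. Set
$$t=\frac{p-1}{p+1},\qquad Y=\frac1{2^\alpha-1},\qquad Z=\frac1{3^\alpha-1},$$
$$P(t,Y,Z)=16t-26t^2-12tY-18Y^2+9t^3+15t^2Y+51tY^2+93Y^3-16Z(3Y+t)^2 .$$

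**Theorem A.** *Fix $\alpha\ge-1$, $\alpha\neq0$, and $p>0$. For all sufficiently small $a\ne0$ and $b$:*

1. *If $\alpha=-1$, then $u_{a,b}$ is stable.*
2. *If $-1<\alpha<0$, it is unstable.*
3. *If $\alpha>0$, it is stable for $p<p^*(\alpha)$ and unstable for $p>p^*(\alpha)$.*
4. *Let $\alpha>0$ and $p=p^*(\alpha)$. Then $P>0$. If $\alpha=1$, the wave is stable. If $\alpha\ne1$, there is an even analytic function*
$$b_*(a)=\frac{p(p+1)^3P}{192(p-1)}\,a^2+O(a^4)$$
*such that the wave is stable if and only if $(p-1)(b_*(a)-b)\ge0$.*

*In particular, for $\alpha>0$ and $b=0$, small waves are stable if and only if $p\le p^*(\alpha)$.*

Part 3 contains Johnson's theorem. Parts 1 and 4 are the main additions. For example, $b_*=\frac{91}{125}a^2+O(a^4)$ for the fifth-order equation $(\alpha,p)=(4,2)$. For $(\alpha,p)=(2,2)$ we get $b_*=\frac12a^2+O(a^4)$, which agrees with the known modulational criterion for modified KdV [BHJ].

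The second theorem leaves the small-amplitude regime. Let $0<\alpha\le2$ and $p>0$, with $p<2\alpha/(1-\alpha)$ if $\alpha<1$. Let $Q$ be the even ground state of $\Lambda^\alpha Q+Q=Q^{p+1}$.

**Theorem B.** *For all large $\ell$, equation (1) with $b=0$ has a smooth, positive, even, $\ell$-periodic solution $\phi_\ell$, with $\|\phi_\ell-Q\|_{L^2\cap L^\infty(-\ell/2,\ell/2)}\to0$ as $\ell\to\infty$. For large $\ell$, this wave is stable if $p<2\alpha$ and unstable if $p>2\alpha$.*

To my knowledge, this is the first proof of spectral stability on $L^2(\mathbb R)$ for non-small periodic waves of nonintegrable equations in this family, even for $\alpha=2$. It gives stable waves in cases where all the small waves are unstable. Examples are $p=1$ with $\frac12<\alpha<1$, and the quartic KdV equation $(\alpha,p)=(2,3)$. Intermediate amplitudes, and the case $p=2\alpha$ of Theorem B, are not treated.

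## 2. Bloch decomposition

Let $\phi$ be even and $\ell$-periodic, and let $D=-i\partial_x$. Write $L_\theta$ for $L$ acting on functions with $v(x+\ell)=e^{i\theta\ell}v(x)$. As in [J, Proposition 3.1],
$$\operatorname{spec}(\partial_xL)=i\bigcup_{0\le\theta\le2\pi/\ell}\operatorname{spec}(DL_\theta).$$
Indeed, after conjugation by $e^{i\theta x}$, the operators $DL_\theta:H^{\max(1,1+\alpha)}\to L^2$ depend continuously on $\theta$ and have compact resolvent. For $\alpha<0$ we use this only for small waves, where $DL_\theta$ is a small relatively bounded perturbation of a Fourier multiplier. For $\alpha=-1$ we take one-sided limits at the endpoints.

The Fourier matrix of $DL_\theta$ is real, so its spectrum is invariant under conjugation. In particular, a simple real eigenvalue stays real when the wave is perturbed slightly. Also, $\operatorname{spec}(DL_{-\theta})=-\operatorname{spec}(DL_\theta)$, and nonreal eigenvalues persist under perturbation. So a wave is stable if and only if $DL_\theta$ has only real eigenvalues for $0<\theta\le\pi/\ell$.

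Notation introduced in Sections 3 and 4 is local to each section.

## 3. Proof of Theorem A

### 3.1. The waves

Write $\phi(x)=1+(1-t)w(z)$, where $z=kx$ and $w$ is $2\pi$-periodic. Put $\kappa=k^\alpha/p$ and $B=b/(p(1-t))$. Then (1) becomes $\kappa\Lambda^\alpha w-g(w)+B=0$, where
$$g(w)=w+w^2+\tfrac{2t}3w^3+\gamma_4w^4+\gamma_5w^5+\cdots,\qquad \gamma_4=\tfrac{t(3t-1)}6,\quad \gamma_5=\tfrac{t(3t-1)(2t-1)}{15}.$$
Up to a positive factor, $L=\kappa\Lambda^\alpha-V$ with $V=g'(w)$. Write
$$w=M+2\sum_{n\ge1}y_n\cos nz,\qquad y_1=\varepsilon=\frac a{2(1-t)},\qquad N=\varepsilon^2,$$
and put $g_j=g^{(j)}(M)/j!$ and $d_n=\kappa n^\alpha-g_1$.

Near $(\varepsilon,M,\kappa)=(0,0,1)$, the implicit function theorem in a high Sobolev space solves the equations for the modes $n\ge2$ analytically. Up to $O(\varepsilon^4)$, the modes $n\geq4$ vanish and
$$y_2=\frac{g_2}{d_2}\varepsilon^2,\qquad y_3=\frac{2g_2^2/d_2+g_3}{d_3}\varepsilon^3 .$$

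Let $\mathcal E(w)$ be the mean of $\frac\kappa2w\Lambda^\alpha w-\int_0^wg$. Up to $O(\varepsilon^8)$ it equals
$$-\int_0^Mg+d_1N+d_2y_2^2+d_3y_3^2-g_2(2Ny_2+4\varepsilon y_2y_3)-g_3(\tfrac32N^2+6Ny_2^2+2\varepsilon^3y_3)-8g_4N^2y_2-\tfrac{10}3g_5N^3 .$$
The reduced functional is even in $\varepsilon$, by the shift $z\mapsto z+\pi$. It is therefore
$$R(N,M,\kappa)=-\int_0^Mg+d_1N-r_2N^2-r_3N^3+O(N^4),$$
$$r_2=\frac{g_2^2}{d_2}+\frac32g_3,\qquad r_3=\frac{(2g_2^2/d_2+g_3)^2}{d_3}+\frac{6g_3g_2^2}{d_2^2}+\frac{8g_4g_2}{d_2}+\frac{10}3g_5 .$$
The remaining equations are $R_N=0$ and $R_M=-B$. They determine $M$ and $\kappa$ analytically in $(N,B)$. To first order,
$$M=B-2N,\qquad d_1=2r_2N. \tag{2}$$
This constructs $u_{a,b}$.

### 3.2. Location of possible nonreal eigenvalues

Denote the Floquet exponent by $\xi\in(0,\frac12]$. At $N=B=0$, the eigenvalues of $DL_\xi$ are $\omega(n+\xi)$, $n\in\mathbb Z$, where $\omega(y)=y(|y|^\alpha-1)$.

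**Lemma 1.** *Let $\delta=\|V-\kappa\|_\infty$ be small. Every nonreal eigenvalue $\mu$ of $DL_\xi$ lies within $C\delta$ of $\kappa\omega(n+\xi)$ for some $|n|\le1$, with $C$ independent of $\xi$.*

*Proof.* Let $v=\sum v_ne^{i(n+\xi)z}$ be an eigenfunction with $\sum|v_n|^2=1$. In the identity $\langle L_\xi v,v\rangle=\mu\langle D^{-1}v,v\rangle$ both inner products are real, so both vanish. Hence
$$\Big|\sum_n\kappa(|n+\xi|^\alpha-1)|v_n|^2\Big|\le\delta.$$
For $|n|\ge2$ the coefficients have one sign and are bounded away from zero. For $|n|\le1$ they are $O(|n+\xi|^{-1})$. Thus $|v_n|\ge c|n+\xi|^{1/2}$ for some $|n|\le1$. The $n$th row of the eigenvalue equation gives $|\mu-\kappa\omega(n+\xi)|\,|v_n|\le\delta|n+\xi|$. ∎

Suppose $\alpha>-1$. The odd function $(\operatorname{sgn}\alpha)\omega$ is strictly convex on $(0,\infty)$ and vanishes at $0$ and $1$. So it is negative on $(0,1)$ and positive and increasing on $(1,\infty)$. Convexity also gives $|\omega(y)|<|\omega(2-y)|$ for $0<y<1$. It follows that the numbers $\omega(n+\xi)$ are pairwise distinct for $0<\xi<1$.

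By Lemma 1, for any fixed $\xi_0>0$, small waves have no nonreal eigenvalues with $\xi_0\le\xi\le\frac12$. For $\xi\le\xi_0$ with $\xi_0$ small, only the three eigenvalues near zero can be nonreal. If two of these are real and distinct, the third is real too.

### 3.3. Reduction to a $2\times2$ matrix

The number $\mu=\xi s$ is an eigenvalue if and only if the symmetric matrix
$$T=\operatorname{diag}(h_n)-(\hat V_{n-j})_{n,j},\qquad h_n=\kappa|n+\xi|^\alpha-\frac{\xi s}{n+\xi},$$
has a nontrivial kernel. Only $h_0=\kappa\xi^\alpha-s$ can fail to be analytic at $\xi=0$. We therefore treat $\eta=\xi^{|\alpha|}$ in $h_0$ as an independent variable. If $\alpha<0$, we also multiply row $0$ by $\eta$.

Call $s=\alpha$, $\xi=\eta=N=B=0$ the *base point*. There the block indexed by $n\ne\pm1$ is diagonal and invertible. Its Schur complement $S$ is a symmetric $2\times2$ matrix, analytic near the base point and even in $\varepsilon$.

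The matrix $T$ is invariant under $(n,\xi)\mapsto(-n,-\xi)$. At $\xi=0$ we have $Tw'=0$ for all $s$ and $\eta$. Hence, in the basis $e_\pm=(e^{iz}\pm e^{-iz})/\sqrt2$,
$$S=\begin{pmatrix}S_+&\xi S_\times\\ \xi S_\times&\xi^2S_-\end{pmatrix},\qquad \mathcal F:=-\xi^{-2}\det S=S_\times^2-S_+S_-, \tag{3}$$
where $S_\pm$ and $S_\times$ are real analytic in $(s,\xi^2,\eta,N,B)$. This holds also for $\alpha=-1$. Until §3.6 we assume $\alpha>-1$.

At $N=0$, the matrix $T$ is diagonal. With $\beta=\kappa\alpha(\alpha+1)/2$, we find
$$\mathcal F=\frac{(s-s_+)(s-s_-)}{1-\xi^2},\qquad s_\pm=\frac{\kappa\omega(\xi\pm1)}\xi=\kappa\alpha\pm\beta\xi+O(\xi^2).$$
Also $S_-=\kappa\alpha(\alpha-1)/2+s$ at $N=\xi=0$, which equals $\beta$ at $s=\kappa\alpha$.

Thus, for small parameters, $\mathcal F$ has exactly two zeros near $s=\alpha$ and is strictly convex in real $s$ there. Let $\Delta$ be minus its local minimum. The zeros are real and distinct if $\Delta>0$, and nonreal if $\Delta<0$. The function $\Delta$ is analytic, and
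$$\Delta=\xi^2\Delta_1+\Delta|_{\xi=0},\qquad \Delta_1=\beta^2>0\ \text{ at the base point}. \tag{4}$$

Now set $\xi=0$, keeping $\eta$ free. For $\alpha>0$ we have $T=\mathcal E''(w)+(\kappa\eta-s)\Pi_0$, where $\Pi_0$ projects onto constants. On even functions, eliminating the modes $|n|\ge2$ turns $\mathcal E''$ into the Hessian of $R$ in $(\varepsilon,M)$. Since $R_N=0$, we have $R_{\varepsilon\varepsilon}=4NR_{NN}$ and $R_{\varepsilon M}=2\varepsilon R_{NM}$. Eliminating the mean as well gives
$$S_+=2NJ,\qquad J=R_{NN}+\frac{R_{NM}^2}{s-\kappa\eta-R_{MM}}. \tag{5}$$
For $\alpha<0$ we also write $S_+=2NJ$. At $\eta=0$, row $0$ forces the mean to vanish, so $J=R_{NN}$ there.

The elimination extends $\sqrt2e_+$ to $\partial_\varepsilon w+\nu\partial_Mw$ with $\nu=O(\varepsilon)$, and it extends $\sqrt2e_-$ to $Dw/\varepsilon$. The derivative $\partial_\xi S$ is the form $\partial_\xi T$ evaluated on these extensions. Since $\partial_\xi h_n=(\kappa\alpha|n|^\alpha-s)/n$ for $n\neq0$,
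$$S_\times=\sum_{n\ge1}(\kappa\alpha n^\alpha-s)\frac{y_n}\varepsilon(\partial_\varepsilon+\nu\partial_M)y_n=\kappa\alpha-s+\frac{2g_2^2}{d_2^2}(\kappa\alpha2^\alpha-s)N+O(N^2). \tag{6}$$

Let $s_0$ be the zero of $S_\times$. Then $\mathcal F=(1+O(N))(s-s_0)^2-2NJS_-$. Minimizing in $s$ gives
$$\Delta|_{\xi=0}=2NS_-(s_0)\,\Gamma(\eta,N,B),\qquad \Gamma=\Big[J+N\frac{(\partial_s(JS_-))^2}{2S_-}\Big]_{s=s_0}+O(N^2), \tag{7}$$
with $\Gamma$ analytic.

### 3.4. Parts 2 and 3

Let $-1<\alpha<0$. Then $Y<-2$. At the base point, $\Gamma=-2(Y+t)>0$ and $S_-=\beta<0$. For each small $N>0$, equations (4) and (7) give $\Delta<0$ for small $\xi$. This proves part 2.

Let $\alpha>0$. Then $S_->0$, and (5) gives
$$\Gamma(\eta,0,B)=\Big(\frac4{1+\alpha-\eta}-2Y\Big)\frac{g_2^2}{g_1}-3g_3. \tag{8}$$
In particular, $\partial_\eta\Gamma>0$ near the base point. If $\Gamma(0,N,B)\ge0$, then $\Delta>0$ for all $0<\xi\le\xi_0$, with $\xi_0$ independent of $(N,B)$. If $\Gamma(0,N,B)<0$, then $\Delta<0$ for small $\xi$. By §3.2,
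$$u_{a,b}\text{ is stable}\iff\Gamma(0,N,B)\ge0. \tag{9}$$

Put $q=1/(1+\alpha)$ and $t_*=2q-Y$. Then $\Gamma(0,0,0)=2(t_*-t)$. We have $t_*<1$, because $Y\ge1$ if $\alpha\le1$ and $2q<1$ otherwise. Since $p^*=(1+t_*)/(1-t_*)$, part 3 follows.

### 3.5. The critical curve

Let $t=t_*$. Since $\partial_Mg_j=(j+1)g_{j+1}$, equations (2) and (8) give
$$\partial_B\Gamma(0,0,0)=2t(4t-2)-12\gamma_4=-2t(1-t). \tag{10}$$

Next set $B=\eta=0$. At $N=0$ we have $r_2=2q$ and
$$r_3=Z(2Y+\tfrac23t)^2+4tY^2+8\gamma_4Y+\tfrac{10}3\gamma_5 .$$
By (2) and (6), the following hold up to $O(N^2)$:
$$\kappa=1+(4q-4)N,\quad g_2=1-4tN,\quad g_3=\tfrac23t-8\gamma_4N,\quad d_2=\kappa/Y+4qN,$$
$$\begin{aligned}
r_2&=2q+N\,[-8tY+4(1-q)Y-4qY^2-12\gamma_4],\\
R_{NN}&=-2r_2-6r_3N,\\
R_{NM}&=-2g_2-2N\partial_Mr_2=-2\,[1+N(-4t+4tY+2Y^2+6\gamma_4)],\\
R_{MM}&=-g_1-6g_3N=-\kappa+(4q-4t)N,\\
s_0&=\kappa\alpha+2\alpha YN,\\
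s_0-R_{MM}&=q^{-1}[1+N(4q-4+2(1-q)Y-4q^2+4qt)].
\end{aligned}$$
At the base point $J=0$ and $\partial_sJ=-4q^2$. So the second term of $\Gamma$ in (7) is $4q^2(1-q)N+O(N^2)$. Adding the contributions gives
$$\begin{aligned}
\partial_N\Gamma(0,0,0)={}&16tY-8(1-q)Y+8qY^2+24\gamma_4-6r_3\\
&+8q(-4t+4tY+2Y^2+6\gamma_4)\\
&-4q(4q-4+2(1-q)Y-4q^2+4qt)+4q^2(1-q).
\end{aligned}$$
Substituting $q=(t+Y)/2$, we obtain
$$\partial_N\Gamma(0,0,0)=P(t,Y,Z)/6. \tag{11}$$

**Lemma 2.** *If $\alpha>0$ and $t=t_*>-1$, then $P>0$, and $t=0$ only for $\alpha=1$.*

*Proof.* The polynomial $P$ is nonincreasing in $Z$, and $P_{tt}=-52+54t+30Y-32Z$. We replace $Z$ by an upper bound and use concavity in $t$.

*Case $\alpha\le1$.* Here $1\le Y<3$ and $1-Y\le t\le0$. The last inequality follows from $2^\alpha-1\le\alpha$, and it is strict for $\alpha<1$. The inequality $3^\alpha\ge(2^\alpha+4^\alpha)/2$ gives $Z\le Z_1:=2Y^2/(3Y+1)$. Since $Z_1\ge Y/2$, the function $P(\cdot,Y,Z_1)$ is concave on $t\le0$. With $h=Y-1$, its endpoint values satisfy
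$$(3Y+1)P(0,Y,Z_1)=3Y^2(-3Y^2+13Y-6)>0,$$
$$(3Y+1)P(1-Y,Y,Z_1)=12+17h+20h^2+32h^3+16h^4>0.$$

*Case $\alpha>1$.* Here $0<Y<1$. We have $3^\alpha\ge(7\cdot2^\alpha-5)/3$: equality holds at $\alpha=1$, and the derivatives compare because $3^9>2^{14}$. Thus $Z\le Z_2:=3Y/(7-Y)$, and $3Y/7\le Z_2\le Y/2$. The function $P(\cdot,Y,Z_2)$ is concave on $t\le\frac12$. We have three bounds on $t$.

- We have $t\le\frac12$. This is clear for $\alpha\ge3$. On $[1,3]$ it follows from $2^\alpha-1\le3\alpha-2$ and $3\alpha^2-9\alpha+8>0$.
- If $\alpha\le2$, then $t\ge(1-Y)/2$, because $4(1-2^{-\alpha})\ge1+\alpha$ on $[1,2]$ by concavity.
- If $\alpha\ge2$, then $Y\le\frac13$ and $t\ge Y$, because $2^\alpha-1\ge1+\alpha$.

With $h=Y-\frac12\in[-\frac12,\frac12]$, the endpoint values satisfy
$$\tfrac83(7-Y)P(\tfrac12,Y,Z_2)=4-20h+h^2(236+68h-248h^2)\ge4-20h+140h^2>0,$$
$$8(7-Y)P(\tfrac{1-Y}2,Y,Z_2)=\tfrac{407}{16}-\tfrac{197}2h+h^2(\tfrac{1241}2+382h-561h^2)\ge25-99|h|+289h^2>0,$$
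$$P(Y,Y,Z_2)\ge8Y(1-Y)(2-5Y)>0\qquad(Y\le\tfrac13).\qquad∎$$

If $\alpha\ne1$, then by (10) and (11) the zero set of $\Gamma(0,N,B)$ is an analytic curve
$$B_*(N)=\frac{PN}{12t(1-t)}+O(N^2),$$
and $\Gamma\ge0$ exactly when $t(B_*-B)\ge0$. If $\alpha=p=1$, then (8) vanishes identically at $\eta=0$, so $\Gamma=N(P/6+o(1))>0$. By (9), part 4 follows on returning to the variables $(a,b)$.

### 3.6. The case $\alpha=-1$

Now $\omega(\xi+1)=\omega(\xi-1)=-\xi$ for every $\xi\in(0,1)$, and $\omega(\xi)=1-\xi$. By Lemma 1 and the symmetry $(\xi,\mu)\mapsto(1-\xi,-\mu)$, it suffices to study the eigenvalues near $-\xi$ for $0<\xi<1$. There are exactly two, since the other unperturbed eigenvalues are at distance at least one.

The Schur complement of $DL_\xi-\xi s$ on the modes $\pm1$ is $\operatorname{diag}(\xi+1,\xi-1)S$. It extends analytically to a neighbourhood of $0\le\xi\le1$, because $\operatorname{sgn}(n+\xi)$ is constant on $(0,1)$. By (3) with $\eta=\xi$, its determinant $\xi^2(1-\xi^2)\mathcal F$ is divisible by $\xi^2$.

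Put $s=-\kappa+Nx$. All entries of this Schur complement vanish at $N=0$. So $(1-\xi^2)\mathcal F/N^2$ is analytic for bounded $x$, $0\le\xi\le1$ and small $(N,B)$.

At $B=0$ we have, to leading order,
$$\kappa-\hat V_0=-(4+2t)N,\qquad \hat V_1=2\varepsilon,\qquad \hat V_2=(2t-4)N,$$
$$T_{00}=1/\xi,\qquad T_{\pm2,\pm2}=-1/(2\pm\xi).$$
With $A=4-2t$, it follows that in the basis $e^{\pm iz}$
$$\lim_{N\to0}\frac SN=\begin{pmatrix}A-\frac{\xi x}{1+\xi}&A-4\xi\\ A-4\xi&A-8\xi+\frac{\xi x}{1-\xi}\end{pmatrix}.$$
Hence, uniformly in $\xi\in[0,1]$ and bounded $x$,
$$(1-\xi^2)\mathcal F/N^2=x^2-2(A+4-4\xi)x+16(1-\xi^2)+O(N+|B|).$$
Since $A+4>6>4\sqrt2\ge4\xi+4\sqrt{1-\xi^2}$, the quadratic has two uniformly separated real roots. They persist for small $(N,B)$, so both eigenvalues are real. This proves part 1 and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $I=(-\ell/2,\ell/2)$. Unless stated otherwise, norms and inner products are those of $L^2(I)$, linear in the first argument. All $o(\cdot)$ terms refer to $\ell\to\infty$ and are uniform in $\theta$. We write $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of a self-adjoint operator.

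### 4.1. Known facts

The following facts are due to Frank–Lenzmann [FL] for $\alpha<2$ and are classical for $\alpha=2$.

- The ground state $Q\in H^{1+\alpha}(\mathbb R)$ is smooth and positive, and $Q+|xQ'|\le C(1+|x|)^{-1-\alpha}$.
- The operator $L_\infty=\Lambda^\alpha+1-(p+1)Q^p$ has Morse index one, kernel spanned by $Q'$, and essential spectrum $[1,\infty)$.

By scaling, $W=Q/p+xQ'/\alpha$ satisfies
$$L_\infty W=-Q,\qquad \int_{\mathbb R}WQ=\Big(\frac1p-\frac1{2\alpha}\Big)\int_{\mathbb R}Q^2. \tag{12}$$

By Kato's formula [K], the kernel $G$ of $(1+\Lambda^\alpha)^{-1}$ is a mixture of exponentials:
$$G=\int_0^\infty G_\tau\,dm(\tau),\qquad G_\tau(z)=\tfrac\tau2e^{-\tau|z|}. \tag{13}$$
Here $m$ is a probability measure. For $\alpha=2$ it is the point mass at $1$. Otherwise its density is
$$\frac2\pi\,\frac{\sin(\pi\alpha/2)\,\tau^{\alpha-1}}{1+2\tau^\alpha\cos(\pi\alpha/2)+\tau^{2\alpha}}.$$
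Consequently $G$, $zG'$ and $z^2G''$ are integrable, the derivatives being taken on $z\ne0$.

### 4.2. Existence

Work with even continuous $\ell$-periodic functions, with the norm of $L^2(I)\cap L^\infty(I)$. Let $Q_\ell$ be the periodic extension of $Q|_I$, and let $\Phi(u)=u-G*u_+^{p+1}$. On bounded sets, $\Phi'$ has a modulus of continuity independent of $\ell$.

Approximate $G$ in $L^1$, $Q^p$ in $L^\infty$, and $Q^{p+1}$ in $L^2\cap L^\infty$ by continuous compactly supported functions. This gives three facts.

- $\Phi(Q_\ell)\to0$.
- For $v$ of bounded norm, $G*(Q_\ell^pv)=G*(Q^p1_Iv)+o(1)$ on $I$.
- The map $v\mapsto G*(Q^pv)$ sends sequences that are bounded in $L^2\cap L^\infty(\mathbb R)$ and weakly convergent in $L^2$ to norm-convergent sequences.

Suppose that $v_\ell$ has norm one and $\Phi'(Q_\ell)v_\ell\to0$. Any weak limit of $1_Iv_\ell$ is an even element of $\ker L_\infty$, hence zero. The last two facts then give $v_\ell\to0$, a contradiction.

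Since $\Phi'(Q_\ell)$ is the identity minus a compact operator, it is therefore invertible with uniformly bounded inverse. The contraction principle gives a zero $\phi=\phi_\ell=Q_\ell+o(1)$ of $\Phi$. It is nonconstant, positive because $G>0$, and smooth by bootstrapping.

Put $F=\phi^{p+1}$ and $V=(p+1)\phi^p$. Then $\phi=G*F$ and $F'=V\phi'$.

### 4.3. A stability criterion

For $0<\theta\le\pi/\ell$, let $K=D^{-1}$. It is self-adjoint, with $\|K\|=1/\theta$. The next lemma is a Krein signature count in the spirit of [HK, KM].

**Lemma 3.** *Suppose that $\lambda_2(L_\theta)\le0<\lambda_3(L_\theta)$, and that $\lambda_2(L_\theta\pm\mu_0K)>0$ for some $\mu_0>0$ and both signs. Then $DL_\theta$ has only real eigenvalues.*

*Proof.* Nonreal eigenvalues persist when a small positive constant is subtracted from $L_\theta$. So we may assume $\lambda_2(L_\theta)<0$.

Let $\mu_+$ be the first positive zero of $\mu\mapsto\lambda_2(L_\theta-\mu K)$. By Rellich's theorem, some analytic eigenvalue branch vanishes at $\mu_+$ and is negative just to the left of it. Its derivative at $\mu_+$ is $-\langle Kv_+,v_+\rangle\ge0$, where $v_+$ is the corresponding unit eigenvector. Since $L_\theta v_+=\mu_+Kv_+$, we get $\langle L_\theta v_+,v_+\rangle\le0$. In the same way, $DL_\theta$ has an eigenvalue $\mu_-<0$ whose eigenvector satisfies $\langle L_\theta v_-,v_-\rangle\le0$.

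An eigenvector $v$ with a nonreal eigenvalue satisfies $\langle L_\theta v,v\rangle=0$. The vectors $v_+,v_-,v$ would be independent and mutually $L_\theta$-orthogonal. This contradicts $\lambda_3(L_\theta)>0$. ∎

We verify the three hypotheses in turn.

**Lemma 4.** *$\lambda_2(L_\theta)\le0$.*

*Proof.* Let $\chi$ be constant on each interval $(j\ell/2,(j+1)\ell/2)$, with $\chi(x+\ell)=e^{i\theta\ell}\chi(x)$. The functions $v=G*(\chi F')$ form a two-dimensional space.

The function $y=G_\tau*F'$ solves $y-\tau^{-2}y''=F'$. It is odd and periodic, so it vanishes at the jumps of $\chi$. Hence $\chi y\in H^1_{\rm loc}$. The variational formula for $(1-\tau^{-2}\partial_x^2)^{-1}$ gives
$$\langle G_\tau*(\chi F'),\chi F'\rangle\ge\int_I|\chi|^2(2F'y-y^2-\tau^{-2}y'^2)=\int_I|\chi|^2F'y .$$
Integrating against $dm(\tau)$, we get $\langle v,\chi F'\rangle\ge\int_IV|\chi\phi'|^2$. Therefore
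$$\langle L_\theta v,v\rangle=-\int_IV|v-\chi\phi'|^2-\Big(\langle v,\chi F'\rangle-\int_IV|\chi\phi'|^2\Big)\le0.\qquad∎$$

**Lemma 5.** *Let $\zeta_1,\zeta_2\in L^2(\mathbb R)$ and $0<\delta\le\frac13$. Suppose that $L_\infty+\sum_j\langle\cdot,\zeta_j\rangle\zeta_j\ge3\delta$ on $L^2(\mathbb R)$. Then, for large $\ell$ and all $\theta$,*
$$\langle L_\theta v,v\rangle+\sum_j|\langle v,\zeta_j\rangle|^2\ge2\delta\|v\|^2 .$$

*Proof.* We use IMS localization. Choose real periodic $\rho_1,\rho_2$ with $\rho_1^2+\rho_2^2=1$ and $|\rho_j'|\le C/\ell$. On $I$, take $\rho_1=1$ for $|x|\le\ell/8$ and $\rho_1=0$ for $|x|\ge\ell/4$.

For $\alpha<2$, the form of $\Lambda^\alpha$ is $c_\alpha\int_I\int_{\mathbb R}|v(x)-v(y)|^2|x-y|^{-1-\alpha}\,dy\,dx$. It differs from the sum of the forms of $\rho_1v$ and $\rho_2v$ by at most
$$C\|v\|^2\int_{\mathbb R}\min(z^2/\ell^2,1)|z|^{-1-\alpha}\,dz=O(\ell^{-\alpha})\|v\|^2.$$
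The form of $\rho_1v$ differs from that of $1_I\rho_1v$ on $\mathbb R$ only by interactions at distance at least $\ell/2$. These obey the same bound. For $\alpha=2$, both statements follow from the product rule.

Apply the hypothesis to $1_I\rho_1v$. To conclude, use that $V-(p+1)Q^p\to0$ uniformly on $I$, that $V=o(1)$ on $\operatorname{supp}\rho_2$, and that $\|(1-\rho_1)\zeta_j\|\to0$. ∎

Take the $\zeta_j$ to be large multiples of $Q'$ and of the negative eigenfunction of $L_\infty$. This gives
$$\lambda_3(L_\theta)>0\quad\text{for large $\ell$ and all }\theta. \tag{14}$$

**Lemma 6.** *If $p<2\alpha$, there is $\delta>0$ such that $\lambda_2(L_\theta\pm\delta\theta K)>0$ for large $\ell$ and all $0<\theta\le\pi/\ell$.*

*Proof.* **Step 1: coercivity.** By (12), $W$ is a negative direction of $L_\infty$, and $Q^\perp$ is its $L_\infty$-orthogonal complement. So $L_\infty\ge0$ on $Q^\perp$, and its null vectors there lie in $\ker L_\infty$. Since the essential spectrum is $[1,\infty)$, $L_\infty$ is coercive on $\{Q,Q'\}^\perp$. Lemma 5, applied to large multiples of $Q$ and $Q'$, gives $C_0,\delta>0$ such that
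$$\langle L_\theta u,u\rangle+2C_0|\langle u,Q\rangle|^2\ge2\delta\|u\|^2\qquad\text{whenever }\langle u,Q'\rangle=0. \tag{15}$$

**Step 2: an approximate translation mode.** Fix a smooth real $\sigma_1$ with $\sigma_1(x+1)=\sigma_1(x)+1$ and $\sigma_1=0$ on $[-\frac14,\frac14]$. Put
$$\sigma(x)=\ell\sigma_1(x/\ell),\qquad X=e^{i\theta\sigma},\qquad \Psi=G*(XF),\qquad \psi=\Psi'.$$
Thus the Bloch phase changes only where the wave is small. We claim that
$$\|\Psi-Q\|=o(1),\quad \|L_\theta\psi\|=o(\theta),\quad \langle K\psi,\psi\rangle=o(\theta),\quad \langle L_\theta\psi,\psi\rangle=o(\theta^2). \tag{16}$$

Let $\varpi(z)=\|(\sigma(\cdot+z)-\sigma)F\|$. Then $\varpi(z)\le C|z|$. Since $\|F-Q^{p+1}\|\to0$, we have $\varpi(z)\to0$ for each fixed $z$. Likewise $\|\sigma'F\|$, $\|\sigma'\phi\|$ and $\|X\phi-Q\|$ tend to zero. By Minkowski's inequality and dominated convergence,
$$\|\Psi-X\phi\|\le\int G(z)\min(\theta\varpi(z),2\|F\|)\,dz=o(1).$$
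This is the first estimate.

Next put
$$e(x):=\psi-X\phi'=\int G'(x-y)(X(y)-X(x))F(y)\,dy .$$
Since $zG'\in L^1$, we have $\|e\|\le\theta\int|G'|\varpi=o(\theta)$. Now $L_\theta\psi=X'F-Ve$, which gives the second estimate.

For the third, note that $K\psi=i\Psi$. Integrating by parts and using $\int_I\phi\phi'=0$, we obtain
$$\langle\Psi,\psi\rangle=\langle\Psi,e\rangle-\int_Ie\bar X\phi+i\theta\int_I\sigma'\Psi\bar X\phi=o(\theta).$$

For the fourth, $\langle L_\theta\psi,e\rangle=o(\theta^2)$ and $X'\bar X$ is purely imaginary. Hence
$$\langle L_\theta\psi,\psi\rangle=-\int_IHF'+o(\theta^2)=\int_IH'F+o(\theta^2),$$
where $H$ is the periodic function
$$H(x)=\operatorname{Re}(e\bar X)=\int G'(x-y)\big[\cos\big(\theta\sigma(x)-\theta\sigma(y)\big)-1\big]F(y)\,dy.$$
The bracket vanishes on the diagonal, so differentiation produces no boundary term. Since $z^2G''$ and $zG'$ are integrable,
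$$\|H'\|\le C\theta^2\int(|zG''(z)|+|G'(z)|)\,\varpi(z)\,dz=o(\theta^2).$$
The formulas for $e$ and $H'$ hold for each $G_\tau$, and then for $G$ by (13) and Fubini's theorem. This proves (16).

**Step 3: positivity.** Let $\mu=\pm\delta\theta$ and $T=L_\theta-\mu K$. Then $\|\mu K\|=\delta$, and (16) gives
$$T\psi=-i\mu(Q+o(1))\ \text{ in }L^2(I),\qquad \langle T\psi,\psi\rangle=o(\mu^2).$$
For $u\perp Q'$ in the form domain, set $v=u+A\psi$, where $-i\mu A=C_0\langle u,Q\rangle$. By (15),
$$\langle Tv,v\rangle=\langle Tu,u\rangle+2C_0|\langle u,Q\rangle|^2+o(1)\|u\|^2\ge(\delta-o(1))\|u\|^2 .$$
So the map $u\mapsto v$ is injective. It is a perturbation of rank at most one of the inclusion of a hyperplane, so its range has codimension one. The form of $T$ is positive definite on that range. Thus $\lambda_2(T)>0$. ∎

Lemmas 3, 4 and 6, together with (14), prove stability for $p<2\alpha$.

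### 4.4. Instability for $p>2\alpha$

We use a standard variational argument at $\theta=0$. By (12), $W$ is now a positive direction of $L_\infty$. So its $L_\infty$-orthogonal complement $Q^\perp$ contains an even negative direction $v_0$. By density we may take $v_0\in C_c^\infty$, and we extend it periodically.

The functions $\ell^{-1/2}$ and $\phi/\|\phi\|$ are asymptotically orthonormal and asymptotically orthogonal to $v_0$. Their images under $L_0$ are bounded, since $L_01=1-V$ and $L_0\phi=-pF$. Projecting $v_0$, we see that $L_0$ has a negative direction in the space $\mathcal H$ of even functions orthogonal to $1$ and $\phi$. By (14), $L_0$ is then nonnegative on odd functions, and its kernel there is spanned by $\phi'$.

For $v\in\mathcal H$, let $\mathcal Jv$ be its odd antiderivative. It is orthogonal to $\phi'$. Consider on $\mathcal H$ the form
$$\langle L_0v,v\rangle+\lambda^2\langle L_0^{-1}\mathcal Jv,\mathcal Jv\rangle .$$
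Its lowest eigenvalue is negative at $\lambda=0$. It is positive for large $\lambda$, because the second form is strictly positive and the form domain embeds compactly in $L^2$. So it vanishes at some $\lambda>0$, with a minimizer $v\neq0$.

Differentiating the Euler–Lagrange equation gives
$$(L_0v)'=\lambda^2L_0^{-1}\mathcal Jv+c\phi'=:\lambda u$$
for some constant $c$. The function $u$ is odd and satisfies $(L_0u)'=\lambda v$. Thus $\partial_xL_0(u+v)=\lambda(u+v)$ with $u+v\ne0$, and the wave is unstable. This completes the proof of Theorem B. ∎

## References

- [ARS] C. Audiard, L. M. Rodrigues, C. Sun, *Linear asymptotic stability of small-amplitude periodic waves of the generalized Korteweg–de Vries equations*, arXiv:2306.00376.
- [BD] N. Bottman, B. Deconinck, *KdV cnoidal waves are spectrally stable*, Discrete Contin. Dyn. Syst. 25 (2009).
- [BHJ] J. C. Bronski, V. M. Hur, M. A. Johnson, *Modulational instability in equations of KdV type*, arXiv:1501.02788.
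- [BJ] J. C. Bronski, M. A. Johnson, *The modulational instability for a generalized KdV equation*, arXiv:0809.4402.
- [BMR] S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues, *Modulated equations of Hamiltonian PDEs and dispersive shocks*, arXiv:1911.10067, and references therein.
- [BR] E. Bukieda, B. de Rijk, *Nonlinear stability of periodic waves in the Korteweg–de Vries equation under localized perturbations*, arXiv:2607.08401.
- [CCZ] Á. Castro, D. Córdoba, F. Zheng, *Stability of traveling waves for the Burgers–Hilbert equation*, arXiv:2103.02897.
- [CGP] J. Chen, C. Grant, D. E. Pelinovsky, *Nonlinear stability of periodic waves in the Benjamin–Ono equation*, arXiv:2611.27036.
- [DN] B. Deconinck, M. Nivala, *The stability analysis of the periodic traveling wave solutions of the mKdV equation*, Stud. Appl. Math. 126 (2011).
- [FL] R. L. Frank, E. Lenzmann, *Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$*, Acta Math. 210 (2013).
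- [G] R. A. Gardner, *Spectral analysis of long wavelength periodic waves and applications*, J. Reine Angew. Math. 491 (1997).
- [HJ] V. M. Hur, M. A. Johnson, *Stability of periodic traveling waves for nonlinear dispersive equations*, SIAM J. Math. Anal. 47 (2015).
- [HK] M. Haragus, T. Kapitula, *On the spectra of periodic waves for infinite-dimensional Hamiltonian systems*, Physica D 237 (2008).
- [J] M. A. Johnson, *Stability of small periodic waves in fractional KdV type equations*, SIAM J. Math. Anal. 45 (2013); arXiv:1210.2326.
- [K] T. Kato, *Note on fractional powers of linear operators*, Proc. Japan Acad. 36 (1960).
- [KD] B. Kaushik, B. Deconinck, *The Benjamin–Feir instability in KdV-like equations with general dispersion and monomial nonlinearity*, arXiv:2603.22836.
- [KM] R. Kollár, P. D. Miller, *Graphical Krein signature theory and Evans–Krein functions*, SIAM Review 56 (2014).
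- [MR] A. Maspero, A. M. Radakovic, *Full description of Benjamin–Feir instability for generalized Korteweg–de Vries equations*, arXiv:2404.06172.
- [NLP] F. Natali, U. Le, D. E. Pelinovsky, *New variational characterization of periodic waves in the fractional Korteweg–de Vries equation*, arXiv:1907.01412.
- [SM] M. D. Spector, T. Miloh, *Stability of nonlinear periodic internal waves in a deep stratified fluid*, SIAM J. Appl. Math. 54 (1994).
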